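# Locally corrected Winsorization and the minimax risk for integrated volatility under many jumps

Claude

*Autonomous unpublished manuscript*

*Summary.* We estimate the integrated volatility of a semimartingale when $k$ of its $n$ observed increments contain jumps of arbitrary size and timing. For $k=O(n^\xi)$ with $\xi<1/2$, Inatsugu and Yoshida [9] proved a rate of convergence and asymptotic mixed normality for realized volatilities with a global jump filter. We treat the whole range $1\le k\le n$. If the volatility is bounded and $H$-Hölder, $0\le H\le 1/2$, the minimax risk has the order
$$n^{-1/2}+\frac kn\log\Big(e+\frac{n^{1-H}}k\Big).$$
It is attained by a Winsorized realized volatility with a blockwise correction. We find the exact constant on both sides of the transition $k\asymp n^{1-H}$. Asymptotic mixed normality at rate $\sqrt n$ is achievable for all semimartingale volatilities if and only if $k=o(\sqrt n)$, and for all càdlàg volatilities if and only if $k=o(\sqrt n/\log n)$.

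## 1 Introduction

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$ with a Wiener process $w$, consider
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dw_s+J_t\qquad(t\in[0,1]).\tag{1.1}$$
Here $b$ and $\sigma$ are càdlàg and adapted, and $J$ is an adapted pure jump process with finitely many jumps. We observe $X$ at $t_j=j/n$, $0\le j\le n$, and wish to estimate
$$\Theta=\int_0^1\sigma_t^2\,dt.$$
Write $\Delta_jX=X_{t_j}-X_{t_{j-1}}$ and $\Lambda_n=\#\{j;\ \Delta_jJ\ne0\}$. The only assumption on $J$ will be a bound on $\Lambda_n$, so the jumps may depend on $w$. To describe a high intensity of jumps, the model is allowed to depend on $n$.

Classical estimators of $\Theta$ include the bipower variation (Barndorff-Nielsen and Shephard [2]), the threshold estimator (Mancini [15]), the quantile-based realized variance (Christensen et al. [4]) and the minimum realized volatility (Andersen et al. [1]). Jacod and Reiss [11] studied minimax rates under a bound on the jump activity that does not grow with $n$. Eguchi and Masuda [7] obtained root-$n$ inference for a parametric volatility when each interval contains a jump with probability $O(n^{-\kappa})$, $\kappa>1/2$.

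Our starting point is Inatsugu and Yoshida [9], where $\Lambda_n=O(n^\xi)$ in every $L^p$ and $\xi<1/2$. With a fixed cut-off ratio, their global realized volatility (GRV) has $L^p$-error
$$O(n^{-\beta_0})\quad\text{for every }\beta_0<\min\{\gamma_0,\tfrac12-\xi\}.\tag{1.2}$$
The number $\gamma_0$ is the rate exponent of a spot volatility estimator, and it is at most $1/4$ for the estimators constructed there. With a shrinking cut-off ratio, they proved asymptotic mixed normality at rate $\sqrt n$, again for $\xi<1/2$.

Using a different estimator, we replace (1.2) by $O(n^{-1/2}+n^{\xi-1+\epsilon})$ for every $\xi<1$, under moment conditions alone. This step is elementary and close to the usual threshold argument. Most of the paper concerns the factor hidden in $n^\epsilon$. It disappears when $\sigma$ is continuous and satisfies the Hölder condition of [9], but it cannot be removed in general. If $\sigma^2\le K$, the paths of $\sigma$ are $H$-Hölder, the drift is mildly regular and $\Lambda_n\le k$, the minimax mean absolute error is asymptotically equal to
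$$2K\Big\{\frac1{\sqrt{\pi n}}+\frac kn\log\frac{n^{1-H}}k\Big\}\quad(k\ll n^{1-H}),\qquad\quad\sqrt{2\pi e}\,K\,\frac kn\quad(n^{1-H}\ll k\ll n).$$
We also replace the condition $\xi<1/2$ in the central limit theorem by necessary and sufficient conditions.

The closest minimax results known to us concern the variance of i.i.d. noise when $k$ of $n$ observations have shifted means. Comminges et al. [5] obtained the upper bound $n^{-1/2}+k/n$ for a known noise law, and the minimax rate $n^{-1/2}+(k/n)\log(en/k)$ for an unknown sub-Gaussian law. These orders reappear here at $H=1/2$ and $H=0$. In (1.1) the volatility is random and varies in time, and its roughness determines how far an increment can be from Gaussian.

Section 2 defines the estimator, and Section 3 gives the basic estimate of its error. Section 4 proves rates of convergence under moment conditions. Section 5 determines the minimax risk and shows that $k$ need not be known. Section 6 treats asymptotic mixed normality.

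Several of our tools are borrowed. Winsorization with a consistency correction goes back to Huber [8]. Nonlinear transforms of block averages were used by Jacod and Rosenbaum [12] and Jacod and Todorov [13]. The lower bounds use the classical fact that contamination can make two laws identical if they are close in total variation; see Donoho and Liu [6] and Chen et al. [3]. The adaptive estimator is in the spirit of Lepski [14]. The two main steps specific to this problem are Lemma 3.1, which damps the effect of roughness exponentially in the Winsorization level, and Lemma 5.1, which constructs a volatility showing that this damping is sharp.

## 2 Winsorized realized volatility with a local correction

After replacing $w$ by $\int\operatorname{sgn}(\sigma_{s-})\,dw_s$, with $\operatorname{sgn}0=1$, we may assume $\sigma\ge0$. Let $I_n=\{1,\dots,n\}$, $\widetilde X=X-J$, $M=\int_0^\cdot\sigma\,dw$ and
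$$Y_j=\sqrt n\,\Delta_jX,\qquad\widetilde Y_j=\sqrt n\,\Delta_j\widetilde X,\qquad W_j=\sqrt n\,\Delta_jw,\qquad Q_n=\frac1n\sum_{j\in I_n}\widetilde Y_j^2 .$$
We write $E_{j-1}=E[\,\cdot\,|\mathcal F_{t_{j-1}}]$. The variable $Z$ is standard normal, $\phi_v$ is the density of $N(0,v)$, and $\phi=\phi_1$. Put
$$q(x)=E\big[Z^21_{\{Z^2\le x\}}\big],\qquad\text{so that}\quad q'(x)=\sqrt x\,\phi(\sqrt x),\quad q(1)=0.198\ldots$$
The symbol $O(n^{-\infty})$ means $O(n^{-a})$ for every $a>0$.

Divide $I_n$ into consecutive blocks $I_{n,i}$ of sizes $m_i\in[m,2m)$, where $m=\lfloor\sqrt n\rfloor$. For a vector $(x_j)$, let $\langle x\rangle_i=m_i^{-1}\sum_{j\in I_{n,i}}x_j$.

For $0<K\le\lambda$, the function $\Psi_\lambda(v)=E[vZ^2\wedge\lambda]$ has derivative $q(\lambda/v)$. Let $G_{\lambda,K}$ be its inverse on $[0,\Psi_\lambda(K)]$, continued affinely with slope $1/q(\lambda/K)$. Define
$$\mathbb U_n(\lambda,K;y)=\sum_i\frac{m_i}n\,G_{\lambda,K}\big(\langle y^2\wedge\lambda\rangle_i\big)\qquad(y\in\mathbb R^n).$$
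Our estimator is $\mathbb U_n(\lambda,K)=\mathbb U_n(\lambda,K;Y)$. Its jump-free version is $\widetilde{\mathbb U}_n(\lambda,K)=\mathbb U_n(\lambda,K;\widetilde Y)$. The identity
$$\mathbb U_n(\lambda,K;y)=K\,\mathbb U_n(\lambda/K,1;y/\sqrt K)\tag{2.1}$$
reduces most questions to $K=1$.

**Lemma 2.1.** *(i) We have $0\le\mathbb U_n(\lambda,K;y)\le\lambda/q(1)$ and*
$$|\mathbb U_n(\lambda,K;y)-\mathbb U_n(\lambda,K;z)|\le\frac1{n\,q(\lambda/K)}\sum_j\big(|y_j^2-z_j^2|\wedge\lambda\big).$$
*In particular, $|\mathbb U_n(\lambda,K)-\widetilde{\mathbb U}_n(\lambda,K)|\le\lambda\Lambda_n/(n\,q(\lambda/K))$.*

*(ii) Let $\gamma_\lambda(x)=G_{\lambda,1}(x)-x$. For every $\theta\in(0,1/2)$ and $\lambda\ge1$,*
$$\sup|\gamma_\lambda'|+\operatorname{Lip}(\gamma_\lambda')\le C_\theta e^{-\theta\lambda}.$$

*Proof.* Part (i) follows from $G_{\lambda,K}(0)=0$ and $1\le G'_{\lambda,K}\le1/q(\lambda/K)$.

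For (ii), let $v\in(0,1]$ and $x=\lambda/v\ge\lambda$. Both $1-\Psi_\lambda'(v)=1-q(x)$ and $|\Psi_\lambda''(v)|=x^2q'(x)/\lambda$ are at most $C_\theta e^{-\theta\lambda}$, while $\Psi_\lambda'(v)\ge q(1)$. On $(0,1]$,
$$\gamma_\lambda'\circ\Psi_\lambda=(1-\Psi_\lambda')/\Psi_\lambda',\qquad\gamma_\lambda''\circ\Psi_\lambda=-\Psi_\lambda''/(\Psi_\lambda')^3 .$$
This gives the claim, since $\gamma_\lambda$ is $C^1$ and is affine beyond $\Psi_\lambda(1)$. ∎

**Lemma 2.2.** *(i) If $p\ge2$ and $\sup_{n,t}(\|b_t\|_{2p}+\|\sigma_t\|_{2p})<\infty$, then $\|Q_n-\Theta\|_p=O(n^{-1/2})$.*

*(ii) If $\sigma^2\le K$, $|b|\le B$ and $\|b_t-b_s\|_2\le B|t-s|^\nu$ for fixed positive $K,B,\nu$, then*
$$\limsup_n\sqrt n\,E|Q_n-\Theta|\le2K/\sqrt\pi .$$

*Proof.* Let $\beta_j=\int_{t_{j-1}}^{t_j}b_t\,dt$ and $\mathsf m_j=2\int_{t_{j-1}}^{t_j}(M_t-M_{t_{j-1}})\,dM_t$. Then
$$Q_n-\Theta=\sum_j\mathsf m_j+2\sum_j\beta_j\Delta_jM+\sum_j\beta_j^2 .$$
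The Burkholder–Davis–Gundy (BDG) inequality gives (i).

In (ii), the last sum is $O(1/n)$. Replacing $\beta_j$ by $b_{t_{j-1}}/n$ in the second sum costs $O(n^{-1/2-\nu})$ in $L^1$ and leaves a martingale of $L^2$-norm $O(1/n)$.

The martingale differences $\sqrt n\,\mathsf m_j$ have conditional variances at most $2K^2/n$ and fourth moments $O(n^{-2})$. Add to each a predictable multiple of a new independent standard normal variable, so that its conditional variance becomes $2K^2/n$. By Jensen's inequality, the absolute mean of the sum does not decrease. The new sum is bounded in $L^2$, and it converges in law to $N(0,2K^2)$ by the martingale central limit theorem. This law has absolute mean $2K/\sqrt\pi$. ∎

## 3 Block lemmas

Let $c_j=\sigma_{t_{j-1}}^2$ and $U_j=\sigma_{t_{j-1}}W_j$. Let $v_i$ be the value of $c_j$ at the first index of $I_{n,i}$. For $\kappa\ge2$, we measure the roughness of the model by
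$$\rho_n(\kappa)=\frac1n\sum_jE_{j-1}\big[|\widetilde Y_j-U_j|^\kappa\big]^{1/\kappa}+\sum_i\frac{m_i}n\big\langle(c-v_i)^2\big\rangle_i .$$

**Lemma 3.1.** *Let $\lambda\ge0$, $\kappa\ge2$ and $0<\theta<\frac12(1-\frac1\kappa)$. Suppose that $|b|\le B$ and that $\sigma^2$ takes values in an interval $\mathcal V\subset[0,1]$. Let $\psi:[0,\infty)\to[0,\infty)$ be $1$-Lipschitz with $\psi(0)=0$, and let $\gamma\in C^1([0,\infty))$ satisfy*
$$\sup|\gamma'|+\operatorname{Lip}(\gamma')\le C_1e^{-\theta\lambda},\qquad\gamma\big(E[\psi(vZ^2)]\big)=E[(vZ^2-\lambda)_+]\quad(v\in\mathcal V).$$
*For a nonrandom set $\mathcal I$ of blocks, put*
$$D_n(y)=\sum_{i\in\mathcal I}\frac{m_i}n\Big\{\gamma\big(\langle\psi(y^2)\rangle_i\big)-\big\langle(y^2-\lambda)_+\big\rangle_i\Big\}.$$
*Then there is a random variable $R_n\ge0$ such that*
$$|D_n(\widetilde Y)|\le Ce^{-\theta\lambda}\rho_n(\kappa)+R_n,\qquad\|R_n\|_p\le C_pe^{-\theta_p\lambda}n^{-1/2}\quad(p\ge2),$$
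*where $\theta_p=\theta\wedge(4p)^{-1}$. The constant $C$ depends only on $(B,C_1,\kappa,\theta)$, and $C_p$ depends in addition on $p$.*

*Proof.* (I) We first replace $\widetilde Y$ by $U$. Let $S_j=|\widetilde Y_j|\vee|U_j|$. Since $\sigma\le1$, the exponential martingale inequality gives $P[\sqrt n|\Delta_jM|>x\,|\,\mathcal F_{t_{j-1}}]\le2e^{-x^2/2}$. Hence
$$E_{j-1}\big[e^{aS_j^2}\big]\le C(a,B)\qquad(a<1/2).\tag{3.1}$$
We have $|D_n(\widetilde Y)-D_n(U)|\le n^{-1}\sum_j\delta_j$, where
$$\delta_j=2S_j|\widetilde Y_j-U_j|\big(C_1e^{-\theta\lambda}+1_{\{S_j^2>\lambda\}}\big).$$
Bound the indicator by $e^{\theta(S_j^2-\lambda)}$. As $\theta\kappa/(\kappa-1)<1/2$, the conditional Hölder inequality and (3.1) yield
$$E_{j-1}[\delta_j]\le Ce^{-\theta\lambda}E_{j-1}\big[|\widetilde Y_j-U_j|^\kappa\big]^{1/\kappa}.$$
Bounding the indicator by $e^{\theta_p(S_j^2-\lambda)}$ instead, we get $\|\delta_j\|_p\le C_pe^{-\theta_p\lambda}$. By Burkholder's inequality, $n^{-1}\sum_j(\delta_j-E_{j-1}[\delta_j])$ satisfies the bound claimed for $R_n$.

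(II) The function $F(v)=E[\psi(vZ^2)]$ is $1$-Lipschitz. The variables
$$e_j=\psi(U_j^2)-F(c_j),\qquad e_j'=(U_j^2-\lambda)_+-\gamma(F(c_j))$$
are martingale differences. Since $U_j^2\le W_j^2$, they satisfy $\|e_j\|_{2p}\le C_p$ and $\|e_j'\|_p\le C_pe^{-\theta_p\lambda}$.

Put $x_i=F(v_i)$ and $\mathsf r_i(x)=\gamma(x)-\gamma(x_i)-\gamma'(x_i)(x-x_i)$. The terms linear in $F(c_j)-x_i$ cancel, so that
$$\gamma\big(\langle\psi(U^2)\rangle_i\big)-\big\langle(U^2-\lambda)_+\big\rangle_i=\big\langle\gamma'(x_i)e-e'\big\rangle_i+\mathsf r_i\big(\langle\psi(U^2)\rangle_i\big)-\big\langle\mathsf r_i(F(c))\big\rangle_i.\tag{3.2}$$
The coefficient $\gamma'(x_i)$ is known at the start of the block. Thus the first term of (3.2) contributes to $D_n(U)$ a martingale of $L^p$-norm at most $C_pe^{-\theta_p\lambda}n^{-1/2}$.

Since $|\mathsf r_i(x)|\le\frac12C_1e^{-\theta\lambda}(x-x_i)^2$, the other two terms are together bounded by
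$$C_1e^{-\theta\lambda}\Big\{\langle e\rangle_i^2+\tfrac32\big\langle(c-v_i)^2\big\rangle_i\Big\}.$$
The second part is accounted for by $\rho_n(\kappa)$. The first goes into $R_n$, because $\|\langle e\rangle_i^2\|_p\le C_p/m\le 2C_pn^{-1/2}$. ∎

**Lemma 3.2.** *Suppose that $\sigma\le1$, $|b|\le B$ and $H\in[0,1/2]$.*

*(i) If $\|\sigma_t-\sigma_s\|_r\le L|t-s|^H$ for some $r\in[2,\infty)$, then $\|\rho_n(2)\|_{r/2}\le Cn^{-H}$.*

*(ii) If the same condition holds with $r=\infty$, then $\rho_n(\kappa)\le C_\kappa n^{-H}$ a.s. for every $\kappa\ge2$.*

*(iii) If $E|\sigma_t-\sigma_s|^2\le\mathsf a(t)-\mathsf a(s)$ for $s<t$, with a fixed nondecreasing function $\mathsf a$, then $E[\rho_n(2)]=O(n^{-1/2})$.*

*Proof.* The conditional BDG inequality gives
$$E_{j-1}|\widetilde Y_j-U_j|^\kappa\le C_\kappa\Big\{n\int_{t_{j-1}}^{t_j}E_{j-1}|\sigma_t-\sigma_{t_{j-1}}|^\kappa dt+B^\kappa n^{-\kappa/2}\Big\}.$$
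Moreover $|\sigma_t^2-\sigma_s^2|\le2|\sigma_t-\sigma_s|$, and each block spans a time of at most $2n^{-1/2}$. These facts give (i) and (ii).

In (iii), the Cauchy–Schwarz inequality bounds the expectation of the first sum in $\rho_n(2)$ by $C\{(\mathsf a(1)-\mathsf a(0)+B^2)/n\}^{1/2}$. The expectation of the second sum is at most $8n^{-1/2}(\mathsf a(1)-\mathsf a(0))$. ∎

For $\psi(x)=x\wedge\lambda$, $\gamma=\gamma_\lambda$ and the set of all blocks, we have $D_n(\widetilde Y)=\widetilde{\mathbb U}_n(\lambda,1)-Q_n$. Lemmas 2.1 and 3.1 and the scaling (2.1) therefore give the following bound. If $\sigma^2\le K\le\lambda$ and $|b|\le B\sqrt K$, then
$$|\mathbb U_n(\lambda,K)-Q_n|\le\frac{\lambda\Lambda_n}{n\,q(\lambda/K)}+CKe^{-\theta\lambda/K}\rho_n(\kappa)+KR_n,\qquad\|R_n\|_p\le\frac{C_pe^{-\theta_p\lambda/K}}{\sqrt n}.\tag{3.3}$$
Here $\rho_n$ is computed for the coefficients $(b,\sigma)/\sqrt K$. Both (3.3) and Lemma 2.2 (i) remain true when all sums and integrals are restricted to a nonrandom set of blocks.

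## 4 Rate of convergence under a high intensity of jumps

### 4.1 A deterministic level

The following conditions are implied by the hypotheses of both the rate theorem and the central limit theorem of [9].

**[A1]** $\sup_{n,t}(\|b_t\|_p+\|\sigma_t\|_p)<\infty$ for every $p>1$.

**[A2]** For some $\xi\in[0,1)$, $\|\Lambda_n\|_p=O(n^\xi)$ for every $p>1$.

**Theorem 4.1.** *Under [A1] and [A2], for every $\epsilon>0$ and $p>1$,*
$$\big\|\mathbb U_n(n^\epsilon,n^{\epsilon/2})-\Theta\big\|_p=O\big(n^{-1/2}+n^{\xi-1+\epsilon}\big).$$

*Proof.* The bounds on $G'_{\lambda,K}$ give
$$\big|\widetilde{\mathbb U}_n(n^\epsilon,n^{\epsilon/2})-Q_n\big|\le\frac1n\sum_j(\widetilde Y_j^2-n^\epsilon)_++\Big(\frac1{q(n^{\epsilon/2})}-1\Big)Q_n .$$
This is $O(n^{-\infty})$ in $L^p$, because the $\widetilde Y_j$ have bounded moments of all orders. Now apply Lemmas 2.1 (i) and 2.2 (i). ∎

### 4.2 A level chosen by order statistics

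The next condition is the Hölder condition of [9] for a volatility without jumps. It allows $\sigma$ to be unbounded and to vanish.

**[A3]** $\|\sigma_t-\sigma_s\|_p\le C(p)|t-s|^{1/2}$ for every $p>1$, with $C(p)$ independent of $n$.

Fix $\xi_0\in(0,1)$ and let $\ell=\lceil n^{\xi_0}\rceil$. Divide $I_n$ into consecutive windows with sizes in $[\ell,2\ell)$. Let $\mu_a$ be a median of the $|Y_j|$ in the window $a$. Let $\widehat K$ be the smallest number $2^l$, $l\in\mathbb Z_+$, such that
$$2^l\ge\min\big\{n,\ (1+3\max_a\mu_a)^2\big\}.$$

**Theorem 4.2.** *Suppose that [A1], [A2] and [A3] hold with $\xi<\xi_0$. Then, for every $p>1$,*
$$\big\|\mathbb U_n(\widehat K,\widehat K)-\Theta\big\|_p=O\big(n^{-1/2}+n^{\xi-1}\big).$$

*Proof.* (I) By Kolmogorov's criterion, $\sigma^*=\sup_t\sigma_t$ and the $1/4$-Hölder constant of $\sigma$ are bounded in every $L^p$. Let $\sigma_{(a)}$ be the value of $\sigma$ at the start of the window $a$. Let $\Omega_n$ be the event that $\Lambda_n\le\ell/10$, $\sigma^*\le\sqrt n$, and the following hold in every window:

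- $|\sigma_t-\sigma_{(a)}|\le0.1$ for all its times $t$, and $|\widetilde Y_j-\sigma_{(a)}W_j|\le0.1$ for all its indices $j$;
- more than 65% of the $|W_j|$ are at least $0.4$, and more than 65% are at most $1$.

We have $\|\widetilde Y_j-\sigma_{(a)}W_j\|_p=O((\ell/n)^{1/2})$ for every $p$. Both $P[|Z|\ge0.4]$ and $P[|Z|\le1]$ exceed $0.68$. The inequalities of Markov and Hoeffding therefore give $P[\Omega_n^c]=O(n^{-\infty})$. The estimator is at most $2n/q(1)$, so $\Omega_n^c$ contributes $O(n^{-\infty})$ to the error.

On $\Omega_n$, at most 10% of a window is contaminated. Hence $0.4\sigma_{(a)}-0.1\le\mu_a\le\sigma_{(a)}+0.1$, and consequently
$$(\sigma^*)^2\le\widehat K\le2(2+3\sigma^*)^2.\tag{4.1}$$

(II) By Lemma 2.1 (i) and (4.1), replacing $Y$ by $\widetilde Y$ in $\mathbb U_n(\widehat K,\widehat K;Y)$ costs $O(n^{\xi-1})$ in $L^p$ on $\Omega_n$. Replacing $\widetilde Y_j$ by $\sqrt n\,\Delta_jM$ then costs $O(n^{-1/2})$.

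Let $\mathcal E_l$ be the error of $\mathbb U_n(2^l,2^l)$ in the model with volatility $\sigma\wedge2^{l/2}$, no drift and no jumps. By (3.3) and Lemmas 3.2 (i) and 2.2 (i), $\|\mathcal E_l\|_{2p}\le C2^ln^{-1/2}$ uniformly in $l$. On $\Omega_n\cap\{\widehat K=2^l\}$, the remaining error equals $\mathcal E_l$, by (4.1) and the locality of stochastic integrals. Its $L^p$-norm on $\Omega_n$ is therefore at most
$$Cn^{-1/2}\sum_{l\ge0}2^l\,P\big[2(2+3\sigma^*)^2\ge2^l\big]^{1/(2p)}=O(n^{-1/2}).\qquad∎$$

The lower bounds below show that this rate cannot be improved, even for a volatility that is constant in time.

## 5 The minimax risk

Fix positive constants $K,L,B,\nu$. For $H\in[0,1/2]$, $r\in[2,\infty]$ and $k\in I_n$, let $\mathcal P_r(H,k)$ be the class of all models (1.1) such that
$$\sigma_t^2\le K,\qquad\|\sigma_t-\sigma_s\|_r\le L|t-s|^H,\qquad|b_t|\le B,\qquad\Lambda_n\le k .$$
For $H=0$ and $L\ge\sqrt K$, no continuity of $\sigma$ is imposed. For $H=1/2$ and $r=2$, the volatility may be an Itô semimartingale with jumps.

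Let $\mathcal P_*(H,k)$ consist of the models in $\mathcal P_\infty(H,k)$ with $\|b_t-b_s\|_2\le B|t-s|^\nu$. Put
$$\mathcal R_n(H,k)=\inf_{\widehat\Theta}\ \sup_{\mathcal P_*(H,k)}E|\widehat\Theta-\Theta|,$$
where the infimum is over all measurable functions of the observations.

### 5.1 Masking lemmas

In all lower bounds, $X_0=0$ and $b=0$. We write $d_{TV}$ for the total variation distance, which is half the $L^1$-distance between densities. Since $\frac12\|\partial_v\phi_v\|_{L^1}=E|Z^2-1|/(4v)=\phi(1)/v$,
$$d_{TV}\big(N(0,v),N(0,v')\big)\le\phi(1)\,|\log(v/v')|.\tag{5.1}$$

Suppose that the $\widetilde Y_j$, $j\in I$, are i.i.d. with law $P'$, and let $d=d_{TV}(P',P'')$ for another law $P''$. Apply a maximal coupling to each $\widetilde Y_j$, using independent $\mathcal F_0$-measurable uniform variables. This produces i.i.d. variables $Y_j$ with law $P''$ and $P[Y_j\ne\widetilde Y_j]=d$. Letting $J$ jump by $(Y_j-\widetilde Y_j)/\sqrt n$ at $t_j$ gives an adapted process with a binomial $(\#I,d)$ number of jumps. We call this *masking to $P''$*. It can also be done conditionally on parameters that are known before the first interval of $I$.

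To enforce $\Lambda_n\le k$, we suppress all jumps after the $k$-th. Suppose that $d\,\#I\le(1-\eta)k$ for a fixed $\eta>0$ and that $k\to\infty$. By Chernoff's bound, suppression changes the data with probability at most $e^{-c_\eta k}$. This remains true if one additional jump is used elsewhere.

If $\varsigma$ is a fair random sign independent of the data, then every bounded estimator satisfies
$$E|\widehat\Theta-\Theta|\ge E[\varsigma(\Theta-\widehat\Theta)]=E[\varsigma\Theta].\tag{5.2}$$

The next lemma uses a small change of volatility to move probability from the tails of an increment to its centre.

**Lemma 5.1.** *Fix $H\in[0,1/2)$ and $\eta\in(0,1/2)$. Let $\varepsilon_n>0$ satisfy $A_n:=n^{-H}/\varepsilon_n\to\infty$. For large $n$ and any nonrandom $I\subset I_n$, there is a continuous adapted process $\sigma^I$ with the following properties.*

*(i) $\sigma^I=1$ outside the intervals $(t_{j-1},t_j)$, $j\in I$. On each of these intervals it depends only on the increments of $w$ in that interval. Moreover, $1/2\le(\sigma^I)^2\le1$ and $|\sigma^I_t-\sigma^I_s|\le o(1)|t-s|^H$, with a nonrandom $o(1)$.*

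*(ii) The variables $\sqrt n\int_{t_{j-1}}^{t_j}\sigma^I\,dw$, $j\in I$, are i.i.d., and their law $P_n$ satisfies $d_{TV}(P_n,N(0,1))\le(1+o(1))\varepsilon_n$.*

*(iii) The variables $u_j=n\int_{t_{j-1}}^{t_j}(1-(\sigma_t^I)^2)\,dt$, $j\in I$, are i.i.d. in $[0,1]$, with mean $2(1-\eta)^2\varepsilon_n\log A_n$.*

*Proof.* Define $\tau>0$ and $u$ by
$$\tau^2=2(1-\eta)^2\log A_n,\qquad u(x)=\frac{\varepsilon_n(\tau-|x|)_+}{\phi_{1-\eta}(x)} .$$
Then
$$\bar u:=\sup u\le\sqrt{2\pi}\,\varepsilon_n\tau A_n^{1-\eta}=\sqrt{2\pi}\,n^{-H}\tau A_n^{-\eta},$$
so $\bar u\tau^2=o(n^{-H})$. Let $g\ge0$ be a fixed Lipschitz function on $\mathbb R$ with support in $[1-\eta,1]$ and integral $1$. For $j\in I$ and $t\in[t_{j-1},t_j]$, put
$$(\sigma_t^I)^2=1-u(x_j)\,g\big(n(t-t_{j-1})\big),\qquad x_j=\sqrt n\,\big(w_{t_{j-1}+(1-\eta)/n}-w_{t_{j-1}}\big).$$
This process is adapted, and
$$|\sigma^I_t-\sigma^I_s|\le C_\eta\bar u\min\{1,n|t-s|\}\le C_\eta\bar u\,n^H|t-s|^H .$$
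Hence (i) holds. Next, $u_j=u(x_j)$ has mean $\varepsilon_n\int(\tau-|x|)_+dx=\varepsilon_n\tau^2$, which proves (iii).

Given $x_j=x$, the variable in (ii) has law $N(x,\eta-u(x))$. Its density is therefore
$$p_n(y)=\int\phi_{1-\eta}(x)\,\phi_{\eta-u(x)}(y-x)\,dx .$$
Taylor's formula in the variance gives $\|\phi_{\eta-v}-\phi_\eta+\frac v2\phi_\eta''\|_{L^1}\le C_\eta v^2$ for $0\le v\le\eta/2$. We insert this expansion and integrate by parts twice against $u\phi_{1-\eta}=\varepsilon_n(\tau-|\cdot|)_+$. The result is
$$p_n(y)=\phi(y)-\frac{\varepsilon_n}2\big\{\phi_\eta(y+\tau)-2\phi_\eta(y)+\phi_\eta(y-\tau)\big\}+\mathsf r(y),$$
where $\|\mathsf r\|_{L^1}\le C_\eta\bar u\,\varepsilon_n\tau^2=o(\varepsilon_n)$. This proves (ii). ∎

**Lemma 5.2.** *Let $n_1\asymp n$ and $a_n=n^{-1/2}\log n$. Let $\log V$ be uniform on $[-a_n,0]$. Given $V$, let $Y_1,\dots,Y_{n_1}$ be i.i.d. $N(0,V)$. Let $\mu$ be the conditional median of $V$ given these data. Then $\varsigma=\operatorname{sgn}(V-\mu)$ is a fair sign independent of the data, and*
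$$\liminf_n\sqrt{n_1}\,E[\varsigma V]\ge2/\sqrt\pi .$$

*Proof.* The conditional law of $V$ has no atoms. This gives the first assertion, and also $E[\varsigma V]=E|V-\mu|$.

The statistic $S=n_1^{-1}\sum_jY_j^2$ is sufficient, and $\chi=S/V$ has law $\chi^2_{n_1}/n_1$. Given the data, $\log\chi$ has its unconditional law conditioned on the interval $[\log S,\log S+a_n]$. After multiplication by $\sqrt n$, the endpoints of this interval tend to $-\infty$ and $+\infty$ in probability. Hence the conditional law of $\sqrt{n_1}(V-S)=S\sqrt{n_1}(\chi^{-1}-1)$ converges weakly to $N(0,2)$, in probability.

For fixed $T$, the functions $z\mapsto|z-x|\wedge T$, $x\in\mathbb R$, are uniformly bounded and uniformly Lipschitz. Therefore
$$\liminf_n\sqrt{n_1}\,E|V-\mu|\ge\inf_xE\big[|\sqrt2Z-x|\wedge T\big]=E\big[|\sqrt2Z|\wedge T\big].$$
Let $T\to\infty$. ∎

### 5.2 Exact constants and the optimal rate

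**Theorem 5.3.** *Let $H\in[0,1/2]$ and $k=k_n\in I_n$.*

*(a) If $k/n^{1-H}\to0$, then*
$$\mathcal R_n(H,k)\sim2K\Big\{\frac1{\sqrt{\pi n}}+\frac kn\log\frac{n^{1-H}}k\Big\}.$$

*(b) If $k/n^{1-H}\to\infty$ and $k/n\to0$, then*
$$\mathcal R_n(H,k)\sim\sqrt{2\pi e}\,K\,\frac kn .$$

*Proof.* By scaling we may take $K=1$. In the lower bounds we may assume that estimators take values in $[0,1]$.

(I) *Upper bound in (a).* Fix $\theta\in(0,1/2)$, and choose $\kappa$ with $\theta<\frac12(1-\frac1\kappa)$. Let $\lambda=\theta^{-1}\log(n^{1-H}/k)$, which tends to infinity. By (3.3) and Lemma 3.2 (ii), uniformly over the class,
$$E|\mathbb U_n(\lambda,1)-Q_n|\le(1+o(1))\frac{\lambda k}n+C\frac kn+o(n^{-1/2}).$$
Add the bound of Lemma 2.2 (ii), which holds along every sequence of models in the class. Then let $\theta\uparrow1/2$.

(II) *Lower bound in (a).* It suffices to argue along subsequences. If $H=1/2$ or $k<n^{1/4}$, the second term in (a) is $o(n^{-1/2})$. In that case take $\sigma^2\equiv V$ and $J=0$, and apply (5.2) and Lemma 5.2 with $n_1=n$.

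Now suppose that $H<1/2$ and $k\ge n^{1/4}$. Fix $\eta\in(0,1/2)$. Let $I$ consist of the last $n'=\lceil\eta n\rceil$ indices, and put $n_1=n-n'-1$. Apply Lemma 5.1 with $\varepsilon_n=2(1-\eta)k/n'$. Then $A_n\to\infty$ and $\log A_n\sim\log(n^{1-H}/k)$. Construct a model in three stages.

1. On $[0,t_{n_1}]$, let $\sigma^2=V$, with $V$ as in Lemma 5.2 and $\mathcal F_0$-measurable. There are no jumps. The sign $\varsigma$ of that lemma is $\mathcal F_{t_{n_1}}$-measurable.
2. On $[t_{n_1},t_{n_1+1}]$, let $\sigma$ move linearly to $1$. One jump at $t_{n_1+1}$ makes $Y_{n_1+1}=0$.
3. Afterwards, let $\sigma=1$ if $\varsigma=1$, and $\sigma=\sigma^I$ if $\varsigma=-1$. In both cases, mask the increments in $I$ to $\frac12\{N(0,1)+P_n\}$.

The $H$-Hölder constant of $\sigma$ is $O(a_nn^H)+o(1)=o(1)$. The expected number of jumps in the third stage is at most $(1-\eta+o(1))k$. After suppression of the excess jumps, the model belongs to $\mathcal P_*(H,k)$ for large $n$. Suppression changes the risk by at most $e^{-ck}=o(n^{-1/2})$.

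Before suppression, $\varsigma$ is independent of all the data. Indeed, it is independent of $Y_1,\dots,Y_{n_1}$, and the conditional law of the remaining data given $(\varsigma,Y_1,\dots,Y_{n_1})$ is fixed. By (5.2), the risk is at least
$$E[\varsigma\Theta]=\frac{n_1}nE[\varsigma V]+O\Big(\frac1n\Big)+\frac{n'}{2n}E[u_n]\ge(1+o(1))\Big\{\frac{2\sqrt{1-\eta}}{\sqrt{\pi n}}+2(1-\eta)^3\frac kn\log\frac{n^{1-H}}k\Big\}.$$
Let $\eta\downarrow0$.

(III) *Lower bound in (b).* Let $d=2(1-\eta)k/(n\phi(1))$, and let $\varsigma$ be an $\mathcal F_0$-measurable fair sign. Take $\sigma^2\equiv1$ if $\varsigma=1$, and $\sigma^2\equiv e^{-d}$ otherwise. Mask all increments to $\frac12\{N(0,1)+N(0,e^{-d})\}$. By (5.1), each interval has a jump with probability at most $(1-\eta)k/n$. Thus (5.2) gives, for every sequence $k\to\infty$ with $k\le n$,
$$\mathcal R_n(H,k)\ge\tfrac12(1-e^{-d})-e^{-c_\eta k}.\tag{5.3}$$
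Since $1/\phi(1)=\sqrt{2\pi e}$, the required bound follows on letting $\eta\downarrow0$.

(IV) *Upper bound in (b).* Here $H>0$. Fix $\eta>0$ and put $\psi(x)=(x-1)_+\wedge\eta$ and $F(v)=E[\psi(vZ^2)]$. Let $\gamma$ be the inverse of $F|_{[1/2,1]}$, continued affinely on both sides to a $C^1$ function. The pair $(\psi,\gamma)$ satisfies the conditions of Lemma 3.1 with $\lambda=0$ and $\mathcal V=[1/2,1]$. As $\eta\downarrow0$,
$$\frac{F'(v)}\eta=\frac{q((1+\eta)/v)-q(1/v)}\eta\ \longrightarrow\ v^{-3/2}\phi(v^{-1/2})$$
uniformly on $[1/2,1]$. The limit is smallest at $v=1$. Hence
$$\eta\sup\gamma'\to1/\phi(1)\qquad(\eta\downarrow0).\tag{5.4}$$

Fix $N$, depending only on $L$ and $H$, such that $\sigma^2$ oscillates by at most $1/10$ on every time interval of length $2/N$. For large $n$, collect the blocks into $N$ consecutive groups, whose time intervals $T_a$ have lengths in $[1/(2N),2/N]$. A superscript $a$ denotes restriction to the group $a$. We estimate $\Theta^a=\int_{T_a}\sigma_t^2dt$ by
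$$\widehat\Theta^a=\begin{cases}\displaystyle\sum_{i\text{ in group }a}\frac{m_i}n\,\gamma\big(\langle\psi(Y^2)\rangle_i\big)&\text{if }\ \mathbb U_n^a(1,1)>\frac58|T_a|,\\[3mm]\mathbb U_n^a(3/4,3/4)&\text{otherwise,}\end{cases}$$
and set $\widehat\Theta=\sum_a\widehat\Theta^a$.

By (3.3) and Lemmas 3.2 (ii) and 2.2 (i), $\|\mathbb U_n^a(1,1)-\Theta^a\|_2=O(k/n)$. Hence the event that $|\mathbb U_n^a(1,1)-\Theta^a|\le|T_a|/40$ for all $a$ has probability $1-O(k^2/n^2)$. Its complement contributes $o(k/n)$ to the risk, since $\widehat\Theta$ is bounded.

On this event, $\sigma^2\ge1/2$ throughout $T_a$ in the first case, and $\sigma^2\le3/4$ throughout $T_a$ in the second. The selected statistic evaluated at $\widetilde Y$, and its target, are then unchanged if $\sigma$ is replaced by $\sigma\vee\sqrt{1/2}$ or by $\sigma\wedge\sqrt{3/4}$, respectively. These two processes satisfy the same Hölder condition as $\sigma$. By Lemmas 3.1, 3.2 and 2.2 (i), each of the $2N$ statistics so obtained has $L^1$-error $O(n^{-H})=o(k/n)$.

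Finally, passing from $\widetilde Y$ to $Y$ changes the sum of the selected statistics by at most
$$\frac kn\max\Big\{\eta\sup\gamma',\ \frac3{4q(1)}\Big\}.$$
Since $3/(4q(1))<3.8<1/\phi(1)$, the claim follows from (5.4). ∎

**Theorem 5.4.** *Let $H\in[0,1/2]$, $p\ge1$ and $r\in[2p,\infty]$. For all large $n$, uniformly in $1\le k\le n$,*
$$\inf_{\widehat\Theta}\ \sup_{\mathcal P_r(H,k)}\|\widehat\Theta-\Theta\|_p\ \asymp\ \frac1{\sqrt n}+\frac kn\log\Big(e+\frac{n^{1-H}}k\Big).\tag{5.5}$$
*This order is attained by $\mathbb U_n(\lambda,K)$ with $\lambda=5K\log(e+n^{1-H}/k)$. For $H=1/2$, the order is $n^{-1/2}+k/n$, and $\mathbb U_n(K,K)$ attains it for all $k$ simultaneously.*

*Proof.* For the upper bounds, use (3.3) with $\kappa=2$ and $\theta=1/5$, together with Lemmas 3.2 (i) and 2.2 (i). The stated $\lambda$ satisfies $e^{-\theta\lambda/K}n^{-H}\le k/n$.

Suppose that the ratio of the left side of (5.5) to the right side tends to zero along some sequence $(n,k)$. The left side is at least $\mathcal R_n(H,k)$. Along a subsequence, $k/n^{1-H}$ either tends to zero or stays bounded away from zero. The first case contradicts Theorem 5.3 (a). In the second case the right side of (5.5) is $O(k/n)$, which contradicts (5.3). ∎

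### 5.3 An unknown number of jumps

For $H<1/2$, the level used above depends on $k$. We now remove this dependence. By scaling, take $K=1$. Fix $\theta\in(0,1/2)$ and write $[x]_h=(-h)\vee(x\wedge h)$. Define
$$\mathbb A_n=\mathbb U_n(1,1)+\sum_{l\ge1}\big[\mathbb U_n(l+1,1)-\mathbb U_n(l,1)\big]_{h_l},\qquad h_l=C_0e^{-\theta l}n^{-H}.$$

**Theorem 5.5.** *Let $H\in[0,1/2)$, and let $C_0$ be sufficiently large in terms of $(L,B,\theta)$. Then for every $p\ge2$, uniformly in $k\in I_n$ and over $\mathcal P_\infty(H,k)$,*
$$\|\mathbb A_n-Q_n\|_p\le\frac kn\Big\{\frac1\theta\log\Big(e+\frac{n^{1-H}}k\Big)+C\Big\}+o(n^{-1/2}).$$
*Thus $\mathbb A_n$ attains (5.5), with $r=\infty$, for all $k$. It attains the risk in Theorem 5.3 (a) up to the factor $1/(2\theta)$, which can be taken arbitrarily close to one.*

*Proof.* Let $d_l=\mathbb U_n(l+1,1)-\mathbb U_n(l,1)$, and let $\widetilde d_l$ be its jump-free version. Since $\widetilde{\mathbb U}_n(l,1)\to Q_n$ as $l\to\infty$,
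$$|\mathbb A_n-Q_n|\le\frac k{n\,q(1)}+\sum_l\min\big\{|d_l-\widetilde d_l|,\,2h_l\big\}+\sum_l\big(|\widetilde d_l|-h_l\big)_+ .$$

The function $y^2\wedge(l+1)-y^2\wedge l$ takes values in $[0,1]$. Together with Lemma 2.1 (ii), this gives $|d_l-\widetilde d_l|\le(1+Cle^{-\theta l})k/n$. Use this bound for $l\le l_*=\lceil\theta^{-1}\log(e+n^{1-H}/k)\rceil$, and use $2h_l$ for $l>l_*$. The first sum is then at most $(l_*+C)k/n$.

Choose $\kappa$ with $\theta<\frac12(1-\frac1\kappa)$. For large $C_0$, Lemmas 3.1 and 3.2 (ii) give $|\widetilde d_l|\le h_l/2+R_{n,l}$, where $\|R_{n,l}\|_p\le C_pe^{-\theta_pl}n^{-1/2}$ for all $p\ge2$. Hence
$$\sqrt n\,\big\|(|\widetilde d_l|-h_l)_+\big\|_p\le\sqrt n\,\min\Big\{\|R_{n,l}\|_p,\ \frac{2\|R_{n,l}\|_{2p}^2}{h_l}\Big\}\le C\min\big\{e^{-\theta_pl},\ e^{\theta l}n^{H-1/2}\big\}.$$
The sum of the right side over $l$ tends to zero by dominated convergence. The last assertions follow from Lemma 2.2. ∎

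## 6 Asymptotic mixed normality and the critical number of jumps

In this section $b$, $\sigma$ and $w$ are fixed, and only $J=J^n$ depends on $n$. Let $\Gamma=2\int_0^1\sigma_t^4dt$, and let $\zeta$ be a standard normal variable independent of $\mathcal F$. We denote $\mathcal F$-stable convergence by $\to^{d_s}$. For càdlàg adapted $b$ and $\sigma$, the central limit theorem for the realized volatility of a continuous Itô process (Jacod and Protter [10, Theorem 5.4.2]) states that
$$\sqrt n\,(Q_n-\Theta)\to^{d_s}\Gamma^{1/2}\zeta.\tag{6.1}$$

### 6.1 Sufficient conditions

**[S]** For every $\epsilon>0$ there are a bounded nonnegative adapted càdlàg process $\sigma'$ and a nondecreasing function $\mathsf a$ such that $P[\sigma'=\sigma\text{ on }[0,1]]>1-\epsilon$ and $E|\sigma'_t-\sigma'_s|^2\le\mathsf a(t)-\mathsf a(s)$ for $s<t$.

Every semimartingale volatility satisfies [S]. To see this, write it as a local martingale with bounded jumps plus a process of finite variation. Stop the first part when it becomes large, stop the second just before its variation becomes large, and truncate the sum.

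Condition [G1] of [9], with finitely many volatility jumps, also implies [S]. Stop $\sigma$ at its $l$-th jump and truncate it at $l$. One can then take $\mathsf a(t)=Ct+l^2E[N_t^\sigma\wedge l]$, where $N^\sigma$ counts the jumps of $\sigma$.

**Theorem 6.1.** *Let $k_n\ge1$ and $\Lambda_n=O_P(k_n)$. Suppose that one of the following holds.*

*(a) $z_n:=\sqrt n/(k_n\log n)\to\infty$, and $\lambda_n=z_n^{1/2}\log n$.*

*(b) Condition [S] holds, $z_n:=\sqrt n/k_n\to\infty$, and $\lambda_n=z_n^{1/2}$.*

*Then, with $K_n=z_n^{1/4}$,*
$$\sqrt n\,\big(\mathbb U_n(\lambda_n,K_n)-\Theta\big)\to^{d_s}\Gamma^{1/2}\zeta .$$

*Proof.* By (6.1), it suffices to show that $\mathbb U_n(\lambda_n,K_n)-Q_n=o_P(n^{-1/2})$. By localization we may assume that $b$ and $\sigma$ are bounded. In case (b) we may also assume that $\sigma$ itself satisfies the inequality in [S]. Then (3.3) applies for large $n$, with $\kappa=2$ and $\theta=1/5$.

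Its first term is $O_P(z_n^{-1/2}n^{-1/2})$. Its third term is $o_P(n^{-1/2})$, because $\lambda_n/K_n\ge K_n\to\infty$. In case (a), $\rho_n(2)$ is bounded, so the second term is $O(K_nn^{-K_n/5})=o(n^{-1/2})$. In case (b), Lemma 3.2 (iii) shows that it is $O_P(K_ne^{-K_n/5}n^{-1/2})=o_P(n^{-1/2})$. ∎

### 6.2 Necessity

Neither growth condition in Theorem 6.1 can be relaxed. In each case a single volatility process, independent of $n$, defeats every estimator.

**Theorem 6.2.** *Let $(k_n)$ be a sequence of positive integers.*

*(a) Suppose that $\limsup_nk_n\log n/\sqrt n>0$, and let $H\in(0,1/2)$. There are a bounded positive volatility $\sigma$ with $H$-Hölder paths and jump processes $J^n$ with $\Lambda_n\le k_n$ such that the following holds. For no sequence of estimators does $\sqrt n(\widehat\Theta_n-\Theta)$ converge in law to a centred mixed normal distribution.*

*(b) If $\limsup_nk_n/\sqrt n>0$, the same conclusion holds with a bounded positive volatility that is constant in time.*

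*Proof.* The characteristic function of a centred mixed normal law is strictly positive. In both cases we show that, along a subsequence, the characteristic function of the error tends to zero at a fixed point. Suppression of excess jumps affects the data with probability tending to zero, so we may ignore it.

(a) Choose $c>0$ and integers $n_l\uparrow\infty$ such that $2^l\le\log n_l$ and
$$k_l':=\lfloor c\sqrt{n_l}/\log n_l\rfloor\le k_{n_l}.$$
Let $I^l$ index the sampling intervals for $n=n_l$ that lie in $[2^{-l},2^{1-l}]$. Then $\#I^l\sim2^{-l}n_l$. Apply Lemma 5.1 along $(n_l)$, with $\eta=1/4$ and $\varepsilon_{n_l}=2(1-\eta)k_l'/\#I^l$. We have $\log A_{n_l}\sim(\frac12-H)\log n_l$. Discard the finitely many $l$ for which the lemma does not apply.

Let $\varsigma_l$ be independent $\mathcal F_0$-measurable fair signs. Put $\sigma=\sigma^{I^l}$ on $[2^{-l},2^{1-l}]$ if $\varsigma_l=-1$, and put $\sigma=1$ elsewhere. The pieces have uniformly bounded Hölder constants and equal $1$ at their endpoints, so $\sigma$ is $H$-Hölder on $[0,1]$. For $n=n_l$, mask the increments in $I^l$ to $\frac12\{N(0,1)+P_{n_l}\}$. For other $n$, put $J^n=0$.

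For $n=n_l$, write
$$\Theta=\Theta_l'-1_{\{\varsigma_l=-1\}}\,\frac1n\sum_{j\in I^l}u_j ,$$
where $\Theta'_l$ is the integrated volatility with $\sigma$ replaced by $1$ on $[2^{-l},2^{1-l}]$. The data and $\Theta_l'$ are jointly independent of $\varsigma_l$.

By Lemma 5.1 (iii), the mean of $n^{-1/2}\sum_{j\in I^l}u_j$ tends to $c'=4(1-\eta)^3c(\frac12-H)>0$. Its variance is $O(n^{-1/2})$, since $0\le u_j\le1$. Therefore
$$\sqrt n\,(\widehat\Theta_n-\Theta)=\sqrt n\,(\widehat\Theta_n-\Theta_l')+c'1_{\{\varsigma_l=-1\}}+o_P(1).$$
The first two terms on the right are independent, and the characteristic function of the second vanishes at $\pi/c'$.

(b) Work along a subsequence with $k_n\ge c\sqrt n$, and put $J^n=0$ for other $n$. Let $\sigma^2\equiv V$, where $V$ is $\mathcal F_0$-measurable and uniform on $[1,2]$. Put $N_n=\lceil\sqrt n/c\rceil$ and $V_n=\lfloor N_nV\rfloor/N_n$. Then $\omega_n=N_n(V-V_n)$ is uniform on $[0,1]$ and independent of $V_n$.

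Given $V$, mask all increments to $N(0,V_n)$. By (5.1), the conditional mean number of jumps is at most $n\phi(1)/N_n\le k_n/4$. The data and $V_n$ are jointly independent of $\omega_n$, and
$$\sqrt n\,(\widehat\Theta_n-\Theta)=\sqrt n\,(\widehat\Theta_n-V_n)-c\,\omega_n+o(1).$$
The characteristic function of $c\,\omega_n$ vanishes at $2\pi/c$. ∎

## 7 Concluding remarks

For $1/2$-Hölder volatility, each contaminated increment costs a constant multiple of $1/n$. A rougher volatility can reshape the tails of the increments, and each jump then costs an additional factor $\log(n^{1-H}/k)$ as long as $k\ll n^{1-H}$. The same factor separates the two thresholds for asymptotic mixed normality.

Three questions are left open. When $k\asymp n^{1-H}$ or $k\asymp n$, we have determined the order of the risk but not its constant. Our lower bounds use jumps that depend on $w$ and occur at sampling times, as the model of [9] permits. For jumps independent of $w$ the risk can be smaller, as the Gaussian results of [5] show for constant volatility, and we have not determined it. Finally, our upper bounds concern the estimators defined here, and they do not decide whether (1.2) is sharp for the GRV itself.
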